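\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\mtb}{\overline{tb}}

\title{Exotic knot traces from every companion and every framing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N$, we construct $N$ satellite maps of winding number one which turn every framed knot into $N$ framed knots whose traces are pairwise homeomorphic but non-diffeomorphic. No condition is placed on the knot or on the framing. This removes the hypotheses from a theorem of Yasui, and extends it from pairs to arbitrarily large families. The traces are Stein whenever the framing is at most the maximal Thurston--Bennequin number of the companion. The $N$ knots share a surgery, and their $\tau$-invariants can be made arbitrarily far apart.
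\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The \textit{$n$-trace} $X_n(K)$ of a knot $K$ in $S^3$ is the union of $D^4$ and one 2-handle attached along $K$ with framing $n$. Small as they are, traces already carry exotic smooth structures, and these are closely tied to knot concordance. This paper gives a fixed list of satellite operations which produces many exotic traces out of any knot with any framing.

\subsection{Exotic traces from satellite maps}
Akbulut~\cite{A} found the first two traces that are homeomorphic but not diffeomorphic, and Yasui~\cite{Y} proved that such pairs exist for every framing. Write $P_n(K)$ for the $n$-twisted satellite of $K$ with pattern $P$. Yasui constructed patterns $P$ and $Q$ for which $X_n(P_n(K))$ and $X_n(Q_n(K))$ are always homeomorphic. By \cite[Theorem~1.2]{Y}, they are not diffeomorphic provided that $K$ has a Legendrian representative with
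\[
tb+|r|=2g_4(K)-1\qquad\text{and}\qquad n\le tb .
\]
Both are Stein if, in addition, $n$ is less than the maximal Thurston--Bennequin number $\mtb(K)$.

These hypotheses have been relaxed by Hayden, Mark and Piccirillo~\cite{HMP}, Ren and Willis~\cite{RW}, Hom and Wan~\cite{HW}, and Sinha and Tsypin~\cite{ST}. For instance, it is enough that $\epsilon(K)=1$ and $n<2\tau(K)$ (\cite{HW}). All of these results restrict the pair $(K,n)$. Hom and Wan conjectured that Yasui's patterns need no restriction, apart from degenerate cases. We will see in Proposition~\ref{prop:slice} that they do need one: the traces are diffeomorphic whenever $K$ is slice and $n=0$. Our main theorem says that other patterns work without exception, and that there can be any finite number of them.

\begin{theorem}\label{intro:main}
For every $N\ge2$, there exist patterns $P^1,\dots,P^N$ of winding number one with the following property. For every knot $K$ in $S^3$ and every integer $n$, the traces
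\[
X_n(P^1_n(K)),\ \dots,\ X_n(P^N_n(K))
\]
are pairwise homeomorphic, but no two of them are diffeomorphic, and no two have diffeomorphic interiors. If $n\le\mtb(K)$, then all of them admit Stein structures.
\end{theorem}

The patterns are chosen once, before $K$ and $n$, and orientation-reversing diffeomorphisms are excluded as well. Some upper bound on $n$ is necessary in the last sentence (Remark~\ref{rem:stein}). Letting $K$ vary, we extend \cite[Theorem~1.1]{Y}, which is the case $N=2$ of the next statement.

\begin{corollary}\label{intro:cor}
For all integers $n$ and $N\ge 2$, there are infinitely many $N$-tuples of knots whose $n$-traces are Stein, pairwise homeomorphic and pairwise non-diffeomorphic.
\end{corollary}

Akbulut and Yasui~\cite{AY} obtained arbitrarily large exotic families of Stein 4-manifolds with the homology of a trace, but their handlebodies have many handles. For $n=0$, Nakamura~\cite{N} constructed an infinite exotic family of Stein traces by annulus twisting. We have not been able to decide whether infinite families exist for $n\neq0$; see Section~\ref{sec:limits}.

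Let us describe the difficulty in Theorem~\ref{intro:main}. For a fixed pattern of winding number one, the generator of $H_2(X_n(P_n(K)))$ is represented by a surface whose genus does not depend on $n$. Adjunction inequalities therefore say nothing about this oriented manifold when $n$ is large, and say nothing about its reverse when $-n$ is large. The same patterns must be distinguishable in both orientations. We construct one link which becomes a contractible handlebody in $N$ ways, according to where the dots are placed. We then add clasps so that all $N$ handlebodies are Stein, and so that all $N$ mirror images become Stein once a certain dotted circle is erased. This handles every pair $(K,n)$ outside a narrow range around $n=2\tau(K)$. A preliminary satellite operation, built from the Mazur pattern, moves every pair out of that range.

Several ingredients are borrowed. Hooking a knotted 2-handle to contractible manifolds with a common boundary is Yasui's idea. Reading different knots off one link is the principle of RBG links (\cite{Pi, MP, Q}), and exchanging one of several dot-zero pairs is used in \cite{AY, T}. Our tree of Borromean rings is modeled on Habiro's tree claspers~\cite{Ha}. Raising Thurston--Bennequin numbers by running over 1-handles goes back to \cite{AM, AY}, and the use of cobordism maps of a trace in both orientations to \cite{HMP}. For the Mazur pattern we rely on a computation of Bodish~\cite{B}.

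\subsection{Application to knot concordance}
Akbulut and Kirby conjectured that knots with the same $0$-surgery are concordant, and Yasui's exotic $0$-traces disproved this. Non-concordant knots can even have diffeomorphic traces (\cite{MiP, Pi, KM}). Our patterns produce large families of counterexamples from every companion, and they do the same for every other surgery coefficient.

\begin{theorem}\label{intro:concordance}
Given any $g\ge1$, the patterns in Theorem~\ref{intro:main} can be chosen so that, for every $K$ and $n$, the knots $P^1_n(K),\dots,P^N_n(K)$ have the same $n$-surgery, while their $\tau$-invariants differ pairwise by at least $g$. In particular, no two of them are concordant, however they are oriented.
\end{theorem}

This statement is false for infinite families of patterns (Proposition~\ref{prop:finite}).

\section{Preliminaries and notations}\label{sec:prelim}
We use handle calculus and Legendrian knots as in \cite{GS}. Manifolds are smooth and oriented. The unknot is denoted by $U$ and the mirror image of $K$ by $\overline K$, so that $-X_n(K)=X_{-n}(\overline K)$.

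\subsection{Satellite maps}\label{sub:satellite}
We view the solid torus $V$ as the exterior of an unknot $d\subset S^3$. A \textit{pattern} is a knot $P\subset V$. All of our patterns have winding number one. Identifying $V$ with a tubular neighborhood of $K$ by the $n$-framing sends $P$ to $P_n(K)$. Inserting $P$ into the $0$-framed neighborhood of another pattern $P'$ gives a pattern $P\circ P'$. Since $P'$ has winding number one, $(P\circ P')_n(K)=P_n(P'_n(K))$.

Let $\gamma$ be a small meridian of $d$, oriented so that $lk(\gamma,d)=-lk(P,d)$, and let $\gamma_K$ be $\gamma$ with $K$ tied in locally. Put a dot on $d$, and attach 2-handles along $P$ and $\gamma_K$ with framings $t$ and $n$. Canceling $d$ against $\gamma_K$ shows that this handlebody is $X_{n+t}(P_n(K))$.

\begin{lemma}\label{lem:embed}
For all integers $l,n,t$, there is an orientation-preserving embedding
\[
X_{n+t}(P_n(K))\longrightarrow X_{l+t}(P_l(U))\,\natural\, X_{n-l}(K)
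\]
which sends a generator of $H_2$ to a sum of generators of the two summands.
\end{lemma}
\begin{proof}
Draw the first summand as above, with the $l$-framed handle $\gamma$. Slide $\gamma$ once over the 2-handle of the second summand. It becomes $\gamma_K$ with framing $n$. Now omit the 2-handle of the second summand.
\end{proof}

\subsection{Concordance invariants and cobordism maps}
We use the concordance invariants $\tau$, $\nu$ and $\epsilon$ of \cite{OS1, OS4, Ho}. They do not depend on the orientation of a knot. Both $\tau$ and $\epsilon\in\{-1,0,1\}$ change sign under mirroring, and a connected cobordism of genus $q$ changes $\tau$ by at most $q$. We have $\nu=\tau+1$ if $\epsilon=-1$, and $\nu=\tau$ otherwise. If $\epsilon=0$, then $\tau=0$. If $\epsilon(J)\ne-1$ and $T$ is the right-handed trefoil, then $\epsilon(J\#T)=1$.

Let $M$ be the Mazur pattern. The knot $M_n(K)$ is called $P_{n,0}(K)$ in \cite{Y} and $Q^{0,1}_n(K)$ in \cite{B}. The Legendrian satellite in the proof of \cite[Theorem~4.1]{Y} shows that
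\begin{equation}\label{eq:mazur}
\mtb(M_n(K))\ge n+2\quad\text{whenever } n\le\mtb(K).
\end{equation}

\begin{theorem}[{\cite[Theorems~1.6 and 1.7]{B}}]\label{thm:bodish}
For all $K$ and $n$, we have $\epsilon(M_n(K))\neq-1$. If $\epsilon(K)=1$, then $\tau(M_n(K))$ equals $\tau(K)+1$ for $n<2\tau(K)$, and equals $\tau(K)$ for $n\ge2\tau(K)$.
\end{theorem}

Let $Z$ be a compact simply connected 4-manifold with connected boundary, and let $\s$ be a spin$^c$ structure on it. Removing a ball gives a map $F_{Z,\s}\colon\HF(S^3)\to\HF(\partial Z)$ over $\mathbb F=\mathbb Z/2$. Its vanishing is unaffected by conjugating $\s$ (\cite{OS2}). We need four known facts. In them, $\sigma$ is a generator of $H_2(X_m(J))$.

\begin{itemize}
\item[(F1)] If $Z$ is Stein, then $F_{Z,\s}\ne0$ for some $\s$. This follows from \cite{Pl} and the duality of cobordism maps \cite{OS2}.
\item[(F2)] The map of a boundary sum is the tensor product of the maps of the summands (\cite[Section~3]{HR}).
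\item[(F3)] If $F_{Z,\s}\ne0$ and $X_m(J)$ is embedded in $Z$ preserving orientation, then $\langle c_1(\s),\sigma\rangle+m\le2\tau(J)$. This is \cite[Theorem~1]{HR}, applied to the core of the 2-handle tubed to an unknot in $\partial Z$.
\item[(F4)] The group $\HF(\partial X_m(J))$ is the homology of the mapping cone of a map $\bigoplus_{s\in\mathbb Z} A_s\to\bigoplus_{s\in\mathbb Z} B_s$ of vector spaces, with $B_s=\mathbb F$ and with components $v_s\colon A_s\to B_s$ and $h_s\colon A_s\to B_{s+m}$. Here $v_s=0$ for $s<\nu(J)$, and $h_s=0$ for $s>-\nu(J)$. If $\epsilon(J)=0$, then $v_0=h_0$ as maps to $\mathbb F$. The inclusion of $B_s$ induces $F_{X_m(J),\s}$, where $\langle c_1(\s),\sigma\rangle+m=2s$. See \cite{OS3}, \cite[Section~4]{HMP} and \cite[Section~2]{HW}.
\end{itemize}

We combine them into one inequality.

\begin{proposition}\label{prop:ineq}
Suppose either that $m\le2\tau(J)-2$, or that $m\le2\tau(J)$ and $\epsilon(J)\ne1$. Let $Z$ be a compact simply connected Stein 4-manifold, possibly $D^4$. Assume that $X_r(J')$ embeds in $Z\,\natural\,X_m(J)$ preserving orientation, and that a generator of its second homology is sent to $\alpha+\sigma$ with $\alpha\in H_2(Z)$. Then
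\[
2\tau(J')-r\ \ge\ 2\tau(J)-m-2 .
\]
\end{proposition}
\begin{proof}
We first find $\s$ with $F_{X_m(J),\s}\ne0$ and $\langle c_1(\s),\sigma\rangle+m\ge2\tau(J)-2$. If $m\le2\nu(J)-2$, take $s=\nu(J)-1$ in (F4). The two maps $v_s$ and $h_{s-m}$ into $B_s$ vanish, so $B_s$ survives. The only remaining case is $\epsilon(J)=0$ and $m\in\{-1,0\}$. Then $\nu(J)=\tau(J)=0$, and we take $s=0$. For $m=0$ the map into $B_0$ is $v_0+h_0=0$. For $m=-1$ the image of the map into $B_0\oplus B_{-1}$ lies in the diagonal. In both cases $B_0$ survives.

By (F1) and conjugation, there is $\s'$ with $F_{Z,\s'}\ne0$ and $\langle c_1(\s'),\alpha\rangle\ge0$. By (F2), we may apply (F3) to the boundary sum. This gives $\langle c_1(\s),\sigma\rangle+r\le2\tau(J')$, and the claim follows.
\end{proof}

\subsection{Legendrian links and clasps}\label{sub:leg}
For a framed Legendrian knot $u$ in a contact 3-manifold, $tb(u)$ denotes the contact framing minus the given framing. A band sum of framed knots is framed as in a handle slide. Any knot can be $C^0$-approximated by a Legendrian knot. Likewise, an arc joining two components of a Legendrian link can be made Legendrian without moving the link.

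A connected sum of copies of $S^1\times S^2$ will always carry its tight contact structure, which is unique up to isotopy. By \cite{E, G}, a 2-handlebody is Stein if its 2-handles are attached to the 1-handlebody along a Legendrian link, with framings less than the contact framings.

Let $\delta$ be an arc which joins two components $u,v$ of a link and is otherwise disjoint from the link. A \textit{clasp along $\delta$} is a crossing change made by pushing a finger of $u$ along $\delta$ and through $v$. Equivalently, $u$ is band summed along $\delta$ with a meridian of $v$. The clasps along $\delta$ differ from each other by half twists in the finger, and each half twist reverses the sign of the change in $lk(u,v)$. A flype moves these twists from $u$ to $v$ and keeps their handedness. So we may equally regard a clasp as a finger of $v$. A clasp is supported in a thin ball around $\delta$, and it is undone inside this ball if either $u$ or $v$ is deleted.

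The next lemma is standard; compare \cite{DR}.

\begin{lemma}\label{lem:local}
Let $\delta$ be a Legendrian arc joining two components $u,w$ of a framed Legendrian link, and not tangent to them.
\begin{enumerate}
\item There is a band along $\delta$ such that, after inserting any number $k\ge0$ of left-handed half twists, the band sum of $u$ and $w$ has a Legendrian representative with $tb=tb(u)+tb(w)+1$.
\item There is a clasp along $\delta$ such that, after inserting any number $k\geq0$ of left-handed half twists, the clasped link has a Legendrian representative with $tb(u)$ and $tb(w)$ unchanged.
\end{enumerate}
The link changes only near $\delta$. For $k=0$, the band and the finger follow the contact framing of $\delta$.
\end{lemma}
\begin{proof}
A neighborhood of $\delta$ has the front in Figure~\ref{fig:fronts}(a). Replace it by (b) for the band sum. This removes two cusps, so it adds one to $tb$. Replace it by (c) for the clasp. This changes each of $u,w$ separately by a Legendrian isotopy. A left-handed half twist is inserted by the tangle (d). Its two strands are oppositely oriented, so it has one positive crossing and two cusps, and it contributes nothing to $tb$.
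\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick]
\draw (0,.4) .. controls (.4,.4) and (.5,0) .. (.9,0) .. controls (.5,0) and (.4,-.4) .. (0,-.4);
\draw (2.4,.4) .. controls (2,.4) and (1.9,0) .. (1.5,0) .. controls (1.9,0) and (2,-.4) .. (2.4,-.4);
\draw[dotted] (.9,0)--(1.5,0);
\node at (1.2,.25) {$\delta$};
\node at (.1,0) {$u$};
\node at (2.3,0) {$w$};
\node at (1.2,-.85) {(a)};
\begin{scope}[xshift=3.1cm]
\draw (0,.4) .. controls (.8,.4) and (.8,.15) .. (1.2,.15) .. controls (1.6,.15) and (1.6,.4) .. (2.4,.4);
\draw (0,-.4) .. controls (.8,-.4) and (.8,-.15) .. (1.2,-.15) .. controls (1.6,-.15) and (1.6,-.4) .. (2.4,-.4);
\node at (1.2,-.85) {(b)};
\end{scope}
\begin{scope}[xshift=6.2cm]
\draw (0,.4) .. controls (1.1,.4) and (1.2,0) .. (1.8,0) .. controls (1.2,0) and (1.1,-.4) .. (0,-.4);
\draw (2.4,.4) .. controls (1.3,.4) and (1.2,0) .. (.6,0) .. controls (1.2,0) and (1.3,-.4) .. (2.4,-.4);
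\node at (1.2,-.85) {(c)};
\end{scope}
\begin{scope}[xshift=9.3cm]
\draw (0,0)--(2.4,0);
\draw (0,.45) .. controls (.9,.45) and (1.2,.25) .. (1.8,.25) .. controls (1.3,.25) and (1.1,-.25) .. (.6,-.25) .. controls (1.2,-.25) and (1.5,-.45) .. (2.4,-.45);
\node at (1.2,-.85) {(d)};
\end{scope}
\end{tikzpicture}
\caption{Fronts of (a) a connecting arc, (b) the band sum, (c) the clasp, and (d) a left-handed half twist.}
\label{fig:fronts}
\end{center}
\end{figure}

Part (1) is local, so it also applies when $u$ is a framed Legendrian arc.

\section{A link with many handlebody structures}\label{sec:link}
In this section we construct the patterns which do most of the work.

\begin{theorem}\label{thm:patterns}
Let $N\ge3$ and $g\ge2$. There exist patterns $C^1,\dots,C^N$ of winding number one and integers $a_1,\dots,a_{N+1}\ge g$ with the following properties, where $t_i=2a_i+3$.
\begin{enumerate}
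\item For all $K$ and $n$, the traces $X_n(C^i_n(K))$, $1\le i\le N$, are homeomorphic preserving orientation. They are Stein if $n\le\mtb(K)$.
\item For all $K$ and $n$, we have $|\tau(C^i_n(K))-\tau(K)|\le a_{i+1}-g$.
\item Both $X_{t_i-1}(C^i_{-1}(U))$ and $-X_{-t_i}(C^i_0(U))$ are Stein.
\end{enumerate}
\end{theorem}

\subsection{The link and its states}
Fix a tree with $N$ leaves, labeled $1,\dots,N$, whose other vertices are trivalent. A \textit{half-edge} is an edge together with one of its two vertices. The half-edge at the leaf $j$ is also denoted by $j$. We define a link $L_0$ with components $d$ and $R$, and with two components $x_f,y_f$ for each half-edge $f$. Its diagram consists of round circles, drawn as follows.
\begin{itemize}
\item Draw $R$. Along it draw small disjoint circles $d,x_1,\dots,x_N$, each forming a Hopf link with $R$.
\item For each trivalent vertex, with half-edges $f,f',f''$, draw a separate copy of the usual three-circle diagram of the Borromean rings. Call its components $x_f,x_{f'},x_{f''}$.
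\item For each half-edge $f$, draw a much smaller circle $y_f$ forming a Hopf link with $x_f$, at a place where $x_f$ borders the unbounded region.
\end{itemize}
We call $y_f$ and $y_{f'}$ \textit{partners} if $f,f'$ are the two halves of an edge. We also call any two of $x_1,\dots,x_N$ partners.

\begin{definition}
For $1\le i\le N$, orient every edge of the tree toward the leaf $i$. The \textit{state $i$} is the following placement of dots. For each edge, with tail half $f$ and head half $f'$, put dots on $y_f$ and $x_{f'}$. Also put a dot on $d$.
\end{definition}

Thus exactly one of $x_f,y_f$ is dotted for each $f$. Among $x_1,\dots,x_N$, only $x_i$ is dotted. Each copy of the Borromean rings has two dotted components. Of the two partners belonging to an edge, exactly one is dotted. In particular, two partners are never both dotted, and $y_i$ and $R$ are undotted.

Place $L_0$ in the slab $\mathbb R^2\times(-1,1)$. Let $\Omega$ be the product of $[-1,1]$ with the union of the planar disks bounded by all the $x_f$ and $y_f$. An arc with its ends on $L_0$ is \textit{allowed} if its ends project to the boundary of the unbounded region, and its interior misses $\Omega\cup L_0$. Any two components can be joined by any number of disjoint allowed arcs. Note that an allowed arc may pass through the disk bounded by $d$.

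\begin{definition}
A link $L$ is \textit{admissible} if it has the same linking numbers as $L_0$, and arises from $L_0$ by operations of the following kinds, performed in disjoint balls:
\begin{itemize}
\item tying a local knot in $R$, away from $\Omega$;
\item making a clasp along an allowed arc between two partners, or between $R$ and $d$.
\end{itemize}
\end{definition}

Let $L$ be admissible. Every operation involves an undotted component, so the dotted sublink of $L$ in the state $i$ is isotopic to that of $L_0$, which is an unlink. Let $W_i(t)$ be the handlebody given by $L$ in the state $i$, where $y_i$ has framing $t$ and the other undotted components have framing $0$. Let $W_i(t;K,n)$ be obtained from it by attaching a 2-handle along $\gamma_K$ with framing $n$.

\begin{lemma}\label{lem:cancel}
There is a pattern $C^i$ of winding number one such that
\[
W_i(t;K,n)\cong X_{n+t}(C^i_n(K))\quad\text{for all }t,K,n .
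\]
For fixed $K$ and $n$, the $N$ traces $X_n(C^i_n(K))$ are homeomorphic preserving orientation.
\end{lemma}
\begin{proof}
Ignore $y_i$ for the moment. If a dotted circle bounds a disk which meets the rest of a diagram in a single point of a 2-handle, then the two handles cancel, and we may simply erase them. In this way we will erase all of $L-y_i$ except $d$. Every disk that we use lies in $\Omega$, over the planar disk bounded by the dotted circle.

Treat the edges of the tree in order of increasing distance from the leaf $i$. Let the current edge have tail half $f$ and head half $f'$. Suppose first that $f'\ne i$. Then $f'$ lies at a trivalent vertex whose outgoing edge has been treated, so one of the Borromean rings at this vertex has been erased. One of the other two rings lies above the other. Hence the dotted circle $x_{f'}$ bounds a disk meeting only $y_{f'}$, in one point. Erase $x_{f'}$ and $y_{f'}$. Now $y_{f'}$ is absent, whether or not $f'=i$, so all clasps on its partner $y_f$ are undone. Hence the dotted circle $y_f$ bounds a disk meeting only $x_f$, in one point. Erase $y_f$ and $x_f$.

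After the last edge, only $x_i$, $R$ and $d$ remain. All partners of $x_i$ are gone, so $x_i$ bounds a disk meeting only $R$, in one point. Erase $x_i$ and $R$.

Now restore $y_i$. Before each cancellation, slide the strands of $y_i$ which meet the disk over the canceling 2-handle. This does not affect $\gamma_K$, and in the end $y_i$ is a knot $C^i$ in the exterior $V$ of $d$. Initially $y_i$ has linking number zero with every component except $x_i$. So in every step but the last, it is slid algebraically zero times, and its framing and linking numbers do not change. In the last step it is slid algebraically once over the $0$-framed knot $R$. Therefore $C^i$ has framing $t$ and winding number one. The first claim now follows from Section~\ref{sub:satellite}.

We also see that $W_i(0)$ is contractible. For every $i$, its boundary is the $0$-surgery on the whole of $L$, and $\gamma_K$ is the same framed knot in this 3-manifold. By Freedman~\cite{F}, the identity of the boundary extends to a homeomorphism $W_i(0)\to W_j(0)$. It extends further over the handle attached along $\gamma_K$.
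\end{proof}

Let $2q_i$ be the number of clasps on $y_i$. It is even because linking numbers are preserved. The knot $R\subset V$ has winding number one, so it is joined to the core of $V$ by a connected oriented cobordism in $V\times[0,1]$. Let $q_0$ be the least genus of such a cobordism. It depends only on the sublink $R\cup d$.

\begin{lemma}\label{lem:upper}
For all $K$ and $n$, we have $|\tau(C^i_n(K))-\tau(K)|\le q_0+q_i$.
\end{lemma}
\begin{proof}
The knot $y_i$ is a band sum of the original round circle $y_i^0$ with $2q_i$ meridians of its partner, of which $q_i$ have each orientation. These meridians bound $q_i$ disjoint annuli, which are nested tubes around the partner. The bands and annuli give a cobordism of genus $q_i$ from $y_i$ to $y_i^0$, in the product of $[0,1]$ with the complement of $L-y_i$.

The cancellations above identify the surgery on $V$ along $L-(y_i\cup d)$ with $V$, and they send $y_i$ to $C^i$. They leave $y_i^0$ alone until the last step, where it becomes a parallel copy of $R$. Hence there is a cobordism of genus $q_0+q_i$ in $V\times[0,1]$ from $C^i$ to the core. It yields a cobordism of the same genus from $C^i_n(K)$ to $K$.
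\end{proof}

\subsection{Legendrian realizations}
We associate $2N$ framed links to an admissible link $L$. Let $Y_i^+$ be the $0$-surgery on the dotted unlink of the state $i$. The link $\Lambda_i^+\subset Y_i^+$ consists of the undotted components, together with one small \textit{marked meridian} of $d$, of $x_i$, and of each dotted $y_f$. All components carry the $0$-framing of the diagram. Define $\Lambda_i^-\subset Y_i^-$ in the same way, starting from \emph{the mirror image of $L-d$}.

A \textit{realization} of $L$ is a choice of Legendrian representatives of all $2N$ links $\Lambda_i^\pm$, in which every marked meridian has $tb=0$. For a component $u$ which is undotted in the state $i$, we write $tb_i^\pm(u)$ for its Thurston--Bennequin number in $\Lambda_i^\pm$.

\begin{lemma}\label{lem:initial}
The link $L_0$ has a realization in which $tb_i^\pm(x_f)=2$ whenever $x_f$ is an undotted Borromean component in the state $i$.
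\end{lemma}
\begin{proof}
Consider first only the dotted circles, the marked meridians and the undotted Borromean components. They form a split union of Hopf links and of one five-component link for each trivalent vertex. Each Hopf link gives $S^1\times\{p\}\subset S^1\times S^2$, which is Legendrian with $tb=0$.

A five-component link consists of Borromean rings with an undotted component $x_f$, the dotted circle $y_f$, and the marked meridian of $y_f$. Here $x_f$ is the connected sum of a knot $\beta\subset\#^2S^1\times S^2$ with $S^1\times\{p\}\subset S^1\times S^2$, and the marked meridian is a parallel copy of $S^1\times\{p\}$. The knot $\beta$ is the attaching circle in the usual diagram of $T^2\times D^2$. It has a Legendrian representative with $tb=1$, given by the Stein diagram of the cotangent disk bundle of $T^2$ (\cite{G}, \cite[Chapter~11]{GS}). The Legendrian connected sum has $tb=1+0+1=2$.

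The same argument applies to the mirror image, since the Borromean rings are amphichiral. Finally, approximate all remaining components by Legendrian knots.
\end{proof}

We next explain how to carry a realization through a clasp. Let $u,v$ be partners, or let $\{u,v\}=\{R,d\}$, and let $\delta$ be an allowed arc between them. Fix one of the realized links $\Lambda=\Lambda_i^\pm$, with the sign $+$ if $d\in\{u,v\}$. If $u$ and $v$ are both undotted, make $\delta$ Legendrian and apply Lemma~\ref{lem:local}(2). Suppose instead that one of them, say $v$, is dotted. The marked meridian of $v$ has $tb=0$, so its Legendrian push-off is a second, parallel meridian with $tb=0$. A clasp along $\delta$ is a band sum of $u$ with this second meridian. Make $\delta$ Legendrian and apply Lemma~\ref{lem:local}(1). In either case we obtain the following.

\begin{itemize}
\item[$(*)$] There is a clasp $c_\Lambda$ along $\delta$ such that $c_\Lambda$, and every clasp obtained from it by left-handed half twists, can be performed on $\Lambda$ with this effect: if one of $u,v$ is dotted, then $tb$ of the other increases by one, and no other value of $tb$ changes.
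\end{itemize}
For $\Lambda_i^-$, handedness refers to the mirrored diagram.

The second move of the next lemma is the key to working in both orientations. It improves the links $\Lambda_i^+$, and it is invisible in the links $\Lambda_i^-$.

\begin{lemma}\label{lem:moves}
Let $L$ be an admissible link with a realization, and let $u,v$ be partners. Each of the following can be achieved by adding two clasps of opposite signs between $u$ and $v$, and suitably realizing the new admissible link.
\begin{itemize}
\item[(A)] In every state $i$ in which one of $u,v$ is dotted, $tb_i^-$ of the other increases by $2$. No other value of $tb^-$ changes. The values of $tb^+$ change only on $u$ and $v$.
\item[(B)] In every state $i$ in which one of $u,v$ is dotted, $tb_i^+$ of the other increases by $2$. No other value of $tb^+$ or $tb^-$ changes.
\end{itemize}
\end{lemma}
\begin{proof}
All arcs below are chosen away from the balls of earlier operations.

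(A) Take an allowed arc between $u$ and $v$. If a clasp along it has sufficiently many right-handed half twists, then its mirror image is covered by $(*)$ for all of $\Lambda_1^-,\dots,\Lambda_N^-$ at once. We can prescribe its sign by the parity of the number of half twists. Make two such clasps, of opposite signs. In $\Lambda_i^+$, regard them as fingers of an undotted member of $\{u,v\}$, and approximate this one component anew by a Legendrian knot.

(B) Push a finger of $u$ along an allowed arc and over $v$ by a second Reidemeister move. Changing both new crossings gives an isotopic link. Hence there are clasps $c,c'$ of opposite signs, along disjoint parallel allowed arcs $\delta,\delta'$, which cancel each other. We will modify them so that $(*)$ covers them in every $\Lambda_i^+$, and so that they still cancel when $d$ is deleted.

For each $i$, the clasp $c$ is obtained from $c_{\Lambda_i^+}$ by some number $k_i\in\mathbb Z$ of right-handed half twists. We want $k_i\le0$ for all $i$. Choose an arc $\eta$ from the middle of $\delta$ to $d$, missing $\Omega$, $\delta'$ and the rest of the link. Replace $\delta$ by its band sum $\delta^\sharp$ with a $0$-framed meridian of $d$, using a band along $\eta$. In $Y_i^+$ this meridian is represented by a Legendrian push-off of the marked meridian of $d$, and so it has $tb=0$. Give the band so many left-handed twists that Lemma~\ref{lem:local}(1) applies for all $i$ at once. Then, in every $Y_i^+$, the arc $\delta^\sharp$ is Legendrian, and its contact framing has one more right-handed full twist than the framing inherited from the contact framing of $\delta$.

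The arc $\delta^\sharp$ is allowed. If $d$ is deleted, it is isotopic to $\delta$ across the band and the meridional disk, and this isotopy respects inherited framings. Use the isotopy to transport $c$ to a clasp along $\delta^\sharp$. The clasps in $(*)$ follow the contact framing, and nothing has changed near the ends of the arc. Hence this replacement lowers every $k_i$ by $2$. After finitely many repetitions, all $k_i$ are non-positive. Make the resulting clasp, and then treat $c'$ in the same way.

By $(*)$, the two clasps have the stated effect on the links $\Lambda_i^+$. They do not change the isotopy class of $L-d$, so we can keep the old representatives of the links $\Lambda_i^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Start from $L_0$ with the realization of Lemma~\ref{lem:initial}. In four steps, we arrange that in every state $i$
\begin{equation}\label{eq:goal}
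tb_i^\pm(u)\ge1\ \text{ for every undotted component $u$ of $L$,}\qquad tb_i^\pm(y_i)\ge t_i+1 .
\end{equation}
The Borromean components satisfy this already, and their values will not change.

\smallskip
\noindent\textit{Step 1: the component $R$.} Tying a left-handed trefoil in $R$ raises every $tb_i^-(R)$ by $2$, by Legendrian connected sum. Do this until all $tb_i^-(R)\ge1$, and approximate $R$ anew in each $\Lambda_i^+$. Then add pairs of clasps of opposite signs between $R$ and $d$, with enough left-handed twists for $(*)$ to apply in every $\Lambda_i^+$, until all $tb_i^+(R)\ge1$. These clasps do not affect the links $\Lambda_i^-$. The sublink $R\cup d$ will not change again, so $q_0$ is now fixed.

\smallskip
\noindent\textit{Step 2: the components $x_1,\dots,x_N$.} In the state $i$, each $x_j$ with $j\ne i$ has the dotted partner $x_i$. Apply the move (A) to all pairs $x_i,x_j$ until $tb_i^-(x_j)\ge1$ for all $i\neq j$. Afterwards apply the move (B), which lowers nothing, until $tb_i^+(x_j)\ge1$ for all $i\ne j$.

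\smallskip
\noindent\textit{Step 3: edges without a leaf.} In each state, one of the two partners of such an edge is dotted. Apply (A) to these partners until the undotted one has $tb^-\ge1$ in every state. Then apply (B) until the same holds for $tb^+$. No other component is affected.

\smallskip
\noindent\textit{Step 4: edges with a leaf.} These $N$ edges are distinct, since $N\ge3$. Put $a_1=g$, and treat the leaves $j=1,\dots,N$ in order. When $a_j$, and hence $t_j$, has been defined, apply (A) and then (B) to $y_j$ and its partner as in Step~3, continuing until also $tb_j^\pm(y_j)\ge t_j+1$. This fixes $q_j$. Put
\[
a_{j+1}=q_0+q_j+g .
\]

\smallskip
We have reached an admissible link satisfying \eqref{eq:goal}. Let $C^1,\dots,C^N$ be its patterns. Property (2) is Lemma~\ref{lem:upper}, and the homeomorphisms in (1) are given by Lemma~\ref{lem:cancel}.

In $\Lambda_i^+$ we may take $\gamma$ to be the marked meridian of $d$. By Legendrian connected sum, $\gamma_K$ has a representative with $tb=\mtb(K)+1$. So \eqref{eq:goal} shows that $W_i(t;K,n)$ is Stein whenever $t\le t_i$ and $n\le\mtb(K)$. Taking $t=0$ completes the proof of (1). Taking $(t,K,n)=(t_i,U,-1)$ gives the first half of (3).

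Finally, $X_{-t_i}(C^i_0(U))\cong W_i(-t_i;U,0)$. Canceling $d$ against its $0$-framed meridian just erases both circles. Hence $-X_{-t_i}(C^i_0(U))$ is given by the mirror image of $L-d$ in the state $i$, with framing $t_i$ on $y_i$ and framing $0$ on the other 2-handles. By \eqref{eq:goal} for $\Lambda_i^-$, it is Stein.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
The results of the introduction follow from this more precise statement.

\begin{theorem}\label{thm:detail}
Let $N\ge3$ and $g\ge2$. There exist patterns $P^1,\dots,P^N$ of winding number one such that, for every knot $K$ and every integer $n$, the knots $J_i=P^i_n(K)$ have the following properties.
\begin{enumerate}
\item The traces $X_n(J_i)$ are homeomorphic preserving orientation. They are Stein if $n\le\mtb(K)$.
\item There is a sign $\theta=\pm1$, depending on $K$ and $n$, such that
\[
\theta\,(2\tau(J_i)-n)\ge2\ \text{ for all }i,\qquad \theta\,(\tau(J_j)-\tau(J_i))\ge g\ \text{ for all } i<j .
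\]
\item For $i<j$, no smooth embedding $X_n(J_i)\to X_n(J_j)$, of either orientation, induces an isomorphism on $H_2$.
\end{enumerate}
\end{theorem}

We first keep the framing away from the values just below $2\tau$. Connected sum with the right-handed trefoil $T$ is a satellite map of winding number one. So there is a pattern $G$ of winding number one with
\[
G_n(K)=M_n\bigl(M_n(K)\#T\bigr)\quad\text{for all $K$ and $n$.}
\]

\begin{lemma}\label{lem:gap}
For all $K$ and $n$, the knot $K'=G_n(K)$ satisfies one of the conditions
\[
(+)\quad n\le2\tau(K')-3,\qquad\qquad(-)\quad n\ge2\tau(K')\ \text{ and }\ \epsilon(K')\ne-1 .
\]
If $n\le\mtb(K)$, then $n\le\mtb(K')$.
\end{lemma}
\begin{proof}
Put $K_1=M_n(K)\#T$. By Theorem~\ref{thm:bodish}, $\epsilon(K_1)=1$ and $\epsilon(K')\ne-1$. If $n\le2\tau(K_1)-1$, the same theorem gives $\tau(K')=\tau(K_1)+1$, and $(+)$ holds. Otherwise $\tau(K')=\tau(K_1)$, and $(-)$ holds. The last claim follows by applying \eqref{eq:mazur} twice, since connected sum with $T$ raises $\mtb$.
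\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detail}]
Take $C^i$, $a_i$ and $t_i$ from Theorem~\ref{thm:patterns}, and define $P^i=C^i\circ G$. Then $J_i=C^i_n(K')$ with $K'=G_n(K)$. Property (1) follows from Theorem~\ref{thm:patterns}(1) and Lemma~\ref{lem:gap}.

We prove (2). Suppose that $K'$ satisfies $(+)$. Lemma~\ref{lem:embed} with $l=-1$ and $t=t_i$ gives an embedding
\[
X_{n+t_i}(J_i)\longrightarrow X_{t_i-1}(C^i_{-1}(U))\,\natural\,X_{n+1}(K').
\]
The first summand is Stein, and $n+1\le2\tau(K')-2$. Proposition~\ref{prop:ineq} yields
\[
2\tau(J_i)\ \ge\ 2\tau(K')+t_i-3\ =\ 2\tau(K')+2a_i .
\]
In this case we put $\theta=1$.

Suppose that $K'$ satisfies $(-)$. Apply Lemma~\ref{lem:embed} with $l=0$ and $t=-t_i$, and reverse orientations. We obtain an embedding
\[
X_{t_i-n}(\overline{J_i})\longrightarrow\bigl(-X_{-t_i}(C^i_0(U))\bigr)\,\natural\,X_{-n}(\overline{K'}).
\]
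The first summand is again Stein. Moreover $-n\le2\tau(\overline{K'})$ and $\epsilon(\overline{K'})\ne1$. Proposition~\ref{prop:ineq} yields
\[
-2\tau(J_i)\ \ge\ -2\tau(K')+t_i-2\ >\ -2\tau(K')+2a_i .
\]
In this case we put $\theta=-1$.

In both cases, Theorem~\ref{thm:patterns}(2) now gives
\[
a_i\ \le\ \theta\,(\tau(J_i)-\tau(K'))\ \le\ a_{i+1}-g .
\]
Since $a_i\ge2$ and $\theta\,(2\tau(K')-n)\ge0$, property (2) follows.

For (3), we may replace every $J_i$ by its mirror image and $n$ by $-n$. So assume that (2) holds with $\theta=1$. Then $n\le2\tau(J_j)-2$, and Proposition~\ref{prop:ineq} applies to $X_n(J_j)$ with $Z=D^4$. An orientation-preserving embedding as in (3) would give $\tau(J_i)\ge\tau(J_j)-1$, which contradicts (2). An orientation-reversing one forces $n=0$, and is an orientation-preserving embedding of $X_0(\overline{J_i})$. It would give $-\tau(J_i)\ge\tau(J_j)-1$. This is impossible, because $\tau(J_i)$ and $\tau(J_j)$ are positive by (2).
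\end{proof}

\begin{proof}[Proof of Theorems~\ref{intro:main} and \ref{intro:concordance}]
We may assume $N\ge3$ and $g\ge2$, and use the patterns of Theorem~\ref{thm:detail}. A trace embeds in its own interior by a homotopy equivalence, so (3) shows that the interiors are pairwise non-diffeomorphic. The $n$-surgeries agree because they bound homeomorphic traces. The remaining claims are contained in (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:cor}]
Apply Theorem~\ref{intro:main} to the positive torus knots $K=T_{2,2k+1}$ with $\mtb(K)=2k-1\ge n$. The pattern $P^1$ is cobordant to the core of $V$, so $\tau(P^1_n(K))-\tau(K)$ is bounded. As $\tau(K)=k$, we obtain infinitely many different $N$-tuples.
\end{proof}

\begin{remark}\label{rem:stein}
Let $P$ be any pattern of winding number one, and choose a cobordism of genus $q$ from $P$ to the core of $V$. The generator of $H_2(X_n(P_n(K)))$ is then represented by a surface of genus $g_4(K)+q$. By the adjunction inequality for Stein 4-manifolds (\cite[Chapter~11]{GS}), this trace is not Stein when $n>2g_4(K)+2q-2$. So the Stein conclusion, unlike the rest of Theorem~\ref{intro:main}, cannot hold for all $n$.
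\end{remark}

\section{Yasui's patterns and infinite families}\label{sec:limits}
We first show that new patterns were needed even for $N=2$, and even for nontrivial companions. We use the notation $P_{n,m}(K)$ and $Q_{n,m}(K)$ of \cite[Section~4]{Y}, where $m$ indexes Yasui's pairs of patterns and $n$ is the twisting.

\begin{proposition}\label{prop:slice}
If $K$ is smoothly slice, then $X_0(P_{0,m}(K))$ and $X_0(Q_{0,m}(K))$ are diffeomorphic for every $m$.
\end{proposition}
\begin{proof}
By \cite[Theorem~3.2 and the proof of Lemma~4.3]{Y}, the two traces have the form $W\cup H_K$ and $W^*\cup H_K$. Here $W$ and $W^*$ are contractible with a common boundary $\Sigma$, and $H_K$ is $\Sigma\times[0,1]$ with a $0$-framed 2-handle attached along $\gamma_K$. The manifold $W$ is given by a link of two unknots, one dotted and one $0$-framed, and $\gamma$ is a meridian of the dotted one.

Hence $W\cup H_U\cong S^2\times D^2$. The manifold $W^*\cup H_U$ is a $0$-trace with boundary $S^1\times S^2$, so it is also $S^2\times D^2$ by Property~R (\cite{Ga}). The identity of their common boundary extends to a homeomorphism (\cite{F}). By \cite{Gl}, a diffeomorphism of $S^1\times S^2$ extends smoothly over $S^2\times D^2$, possibly after composing with the Gluck twist. The Gluck twist has no extension to a homeomorphism, since the corresponding twisted double has an odd intersection form. Thus the identity of the boundary extends to a diffeomorphism $W\cup H_U\to W^*\cup H_U$.

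If $K$ is slice, there is a concordance from $\gamma$ to $\gamma_K$ in $\Sigma\times[0,1]$. Cap it off with the core of the 2-handle. A neighborhood of the union of this disk and $\Sigma\times\{0\}$ is a copy of $H_U$ in $H_K$. Extend the above diffeomorphism by the identity on the rest of $H_K$.
\end{proof}

One would like to take $N=\infty$ in Theorem~\ref{intro:main}. Infinitely many knots can share an $n$-surgery for any $n$ (\cite{AJLO}), so the boundary alone does not forbid this. However, $\tau$ cannot separate such a family.

\begin{proposition}\label{prop:finite}
Every knot $J$ satisfies $2|\tau(J)|\le\dim\HF(\partial X_n(J))+|n|+1$. Consequently, $\tau$ takes only finitely many values on the knots with a given $n$-surgery.
\end{proposition}
\begin{proof}
After mirroring, assume $\tau(J)\ge0$. In (F4), both maps into $B_s$ vanish when $n-\tau(J)<s<\tau(J)$. Hence the dimension is at least $2\tau(J)-n-1$.
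\end{proof}

So Theorem~\ref{intro:concordance} holds for every finite $N$ and fails for $N=\infty$. For Theorem~\ref{intro:main} the case $N=\infty$ remains open. So does the weaker question of whether infinitely many $n$-traces can be pairwise homeomorphic and non-diffeomorphic for some $n\ne0$.

\end{document}
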